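\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand\cP{\mathcal P}
\newcommand\F{\mathbb F}
\newcommand\eps{\varepsilon}
\newcommand\Tr{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Exact values and thresholds for symmetric differences of lines in projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $q$, write $f(r)$ for the least size of a symmetric difference of $r$ of the $N=q^2+q+1$ lines of $PG(2,q)$, so that $f(r)=f(N-r)$. Balister, Bollob\'as, F\"uredi and Thompson showed that $f(r)=O(q)$ for $Cq^{3/2}\le r\le N/2$ and some constant $C$. We find $f(r)$ exactly for $(2+o(1))q^{3/2}\le r\le N/2$ when $q$ is large and neither a square nor a cube. We extend the bound $O(q)$ down to $(1/\sqrt2+o(1))q^{3/2}$ for all $q$, to any fixed positive multiple of $q^{3/2}$ for squares, and to $9q^{4/3}$ for cubes. For primes, the bound $f(r)\le(1+o(1))q$ has the sharp threshold $\sqrt2\,q^{3/2}$. We also show that the bound $O(q)$ does not extend to all of $q+1\le r\le N/2$.
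\end{abstract}

\section{Introduction}

Throughout, $q$ is an odd prime power and $N=q^2+q+1$. Sets of points or lines of $PG(2,q)$ are added modulo $2$. For a set $R$ of lines, $\deg P$ is the number of its members through the point $P$, and $\cP^o(R)=\sum_{\ell\in R}\ell$ is the set of \emph{odd points}, those of odd degree. Put
\[
 f(r)=\min_{|R|=r}|\cP^o(R)|,\qquad M(R)=\sum_P\Big\lfloor\frac{\deg P}2\Big\rfloor .
\]
Dually, $f(r)$ is the least number of odd secants of a set of $r$ points.

Balister, Bollob\'as, F\"uredi and Thompson~\cite{BBFT} introduced $f$ as a parity analogue of the Kakeya problem. They found that $f(r)=r(q+2-r)$ for $r\le q+1$. Their main theorem gives $f(r)=O(q)$ for $Cq^{3/2}\le r\le N-Cq^{3/2}$, with $C$ unspecified; more precisely,
\[
 w/q\le f(w)\le w/q+C(w^{3/2}/q^{5/2}+1)
\]
for even $w$ in this range. They leave open the description of the exact values, and they ask about $r\le2q^{3/2}$, where their general upper bound has order $q^2$. The later work that we know of concerns small $r$. Vandendriessche~\cite{V} and Csajb\'ok~\cite{Cs} classified the sets with $|R|+|\cP^o(R)|\le2q$, and Ball and Csajb\'ok~\cite{BC} determined $f(q+2)$ up to an additive constant.

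We shall use the following facts freely.

\begin{lemma}[{\cite[Lemmas 2, 3, 12 and 14]{BBFT}}]\label{l:basic}
We have $f(N-r)=f(r)$ and $|f(r+1)-f(r)|\le q+1$. If $|R|=s$ is even and $w=|\cP^o(R)|$, then
\[
 w=s(q+1)-2M(R),\qquad s(q+2-s)\le w\le sq,\qquad w\equiv s\bmod4 .
\]
For even $w$, $f(w)$ is the least even size of a set of lines with exactly $w$ odd points.\qed
\end{lemma}

As $N$ is odd, it is enough to find $f(w)$ for even $w$. A \emph{representation} of $w$ is a triple $(a,m,t)$ of non-negative integers, with $a\le q+1$ and $2t\le m\min\{a,m-1\}$, whose \emph{size} $s=a+m$ is even and satisfies
\begin{equation}\label{e:rep}
 w=s(q+2-s)+4\big\lfloor(a-1)^2/4\big\rfloor+4t .
\end{equation}
Let $g(w)$ be the least size of a representation of $w$. From now on $\eps>0$ is small and fixed, and $q$ is sufficiently large in terms of $\eps$.

\begin{theorem}\label{t:exact}
Let $w$ be even, with $(2+\eps)q^{3/2}\le w\le N-(2+\eps)q^{3/2}$. Then $f(w)\le g(w)\le q+1$. If $q$ is neither a square nor a cube, then
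\[
 f(w)=f(N-w)=g(w).
\]
\end{theorem}

The linear bound continues below this range.

\begin{theorem}\label{t:range}
Let $r\le N/2$.
\begin{itemize}
\item[(a)] If $r\ge(1/\sqrt2+\eps)q^{3/2}$, then $f(r)\le11q$.
\item[(b)] If $r\ge(\sqrt2+\eps)q^{3/2}$, then $f(r)\le q+O(\sqrt q)$.
\item[(c)] For prime $q$ the constant $\sqrt2$ in (b) is best possible: there is an odd $r=(\sqrt2-o(1))q^{3/2}$ with $f(r)>(\frac32-\eps)q$.
\end{itemize}
\end{theorem}

For the fields excluded from the exact formula we can go much further. In particular, for cubes the exponent $3/2$ in the theorem of~\cite{BBFT} drops to $4/3$.

\begin{theorem}\label{t:sub}
Let $9q^{4/3}\le r\le N/2$. If $q$ is a cube, then $f(r)\le q+O(q^{2/3})$ for odd $r$, and $f(r)\le2q+O(q^{2/3})$ for even $r$. If $q$ is a square, then $f(r)=O(q+q^{5/2}/r)$.
\end{theorem}

Since $f(q+1)=q+1$, one might hope for a linear bound on the whole interval $q+1\le r\le N/2$. In Section~\ref{s:near} we disprove this by showing that $f$ takes values of order $q^{3/2}$ there.

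\section{Realizing representations by sets of lines}

Suppose that $R$ consists of $a$ lines through a point $O$ and $m$ other lines, no three of the latter concurrent. If $t$ of the $\binom m2$ intersections of the $m$ lines lie on the $a$ lines, then
\begin{equation}\label{e:M}
 M(R)=\lfloor a/2\rfloor+am+\tbinom m2-2t ,
\end{equation}
so the number of odd points is given by \eqref{e:rep}. We then say that $R$ \emph{realizes} $(a,m,t)$. Representations correspond to the simple clique decompositions of~\cite{BBFT}, and the construction below, with its use of a geometric progression, is adapted from \cite[Lemma~17]{BBFT}.

Let $Q^+$ and $Q^-$ be the sets of non-zero squares and of non-squares of $\F_q$, and let $\omega$ generate $Q^+$. For $m\le q/5$ consider the lines
\[
 \ell_i\colon\ y=\omega^ix-\omega^{2i}\quad(1\le i\le m),\qquad \Sigma_m=\ell_1+\dots+\ell_m .
\]
No three are concurrent, and $\ell_i$ meets $\ell_k$ at height $y=\omega^{i+k}$. Let $O$ be the common point of the horizontal lines. The \emph{weight} of a line through $O$ is the number of these intersections on it. The weights add up to $\binom m2$, and only the heights $\omega^3,\dots,\omega^{2m-1}$ have positive weight. The largest weight is $\lfloor m/2\rfloor$, and each smaller positive integer occurs four times.

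\begin{lemma}\label{l:swap}
If the weights occurring in a family of lines through $O$ form an interval of integers, then so do the total weights of its $a$-element subsets. Consequently a representation $(a,m,t)$ with $m\le q/5$ can be realized whenever
\begin{equation}\label{e:real}
 a\ge2m\qquad\text{and}\qquad b:=q+1-a\ge\min\big\{2m,\tbinom m2-t\big\}.
\end{equation}
\end{lemma}
\begin{proof}
Take a subset whose weight is not maximal. Choose a member and a heavier non-member with the least possible difference of weights. This difference is $1$, since a line of intermediate weight would give a closer pair. Exchanging the two raises the total by $1$, which proves the first statement.

Apply this to the whole pencil at $O$. Under \eqref{e:real}, some $a$ lines carry all the weight, while some $b$ lines have weight at least $\binom m2-t$. Hence some $a$ lines have weight exactly $t$.
\end{proof}

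\begin{lemma}\label{l:int}
Let $s$ be even, $10\le s\le q+1$, and let $u$ be an integer with $0\le4u\le(s-2\sqrt s)^2$. Then $s(q+2-s)+4u$ has a representation $(a,m,t)$ of size $s$, in which $m$ changes by at most one when $u$ increases by one. If $s\le q/5$, it is realized by $\ell_1,\dots,\ell_m$ and $a$ horizontal lines with heights in $Q^+$. It can also be realized with one height $0$ and the others in $Q^+$.
\end{lemma}
\begin{proof}
Take $a\ge2$ maximal with $\lfloor(a-1)^2/4\rfloor\le u$, and put $t=u-\lfloor(a-1)^2/4\rfloor$. Then $t<\lfloor a/2\rfloor$ and $a\le2+2\sqrt u$. So $m=s-a\ge2\sqrt s-2$ and $m(m-1)\ge s>2t$. This gives the representation.

If $s\le q/5$, then at least $a$ heights in $Q^+$ have weight zero, and some $a-1$ heights in $Q^+$ have total weight at least $\min\{a-1,\binom m2\}\ge t$. By Lemma~\ref{l:swap}, weight $t$ is attained both by $a$ and by $a-1$ heights in $Q^+$. The height $0$ has weight zero.
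\end{proof}

We record a calculation. Suppose $(\sqrt2+\eps/2)q^{3/2}\le r\le25q^{3/2}$, and let $k$ be the least positive even integer with $k(q+2-k)+(k-2\sqrt k)^2\ge r$. The left side grows by at most $2q+12$ when $k$ grows by $2$. Hence $k=r/q+O(1)$ and
\begin{equation}\label{e:k}
 \eps q\le k^2-(2+o(1))q\le r-k(q+2-k)\le(k-2\sqrt k)^2 .
\end{equation}

\begin{lemma}\label{l:odd}
Let $r$ be odd, with $(\sqrt2+\eps)q^{3/2}\le r\le25q^{3/2}$. Then $N-r$ has a realizable representation in which $b=q+1-a$ and $k=b+m$ satisfy $k=r/q+O(1)$ and $b^2\ge k^2-(2+o(1))q$.
\end{lemma}
\begin{proof}
Put $h=\binom m2-t$ and $\beta(b)=(b-1)^2-(b\bmod2)$. Equation \eqref{e:rep} rearranges to
\begin{equation}\label{e:top}
 N-w=k(q+2-k)+\beta(b)+4h ,
\end{equation}
and the size $q+1-b+m$ is even exactly when $k$ is. Choose $k$ as in \eqref{e:k}. We have $\beta(1)=-1$, $\beta(2)=1$ and $\beta(b+2)-\beta(b)=4b$. So the positive odd number $r-k(q+2-k)$ equals $\beta(b)+4h$ for some $0\le h<b$. Now \eqref{e:k} gives the stated bound on $b^2$. It also gives $m=k-b\ge2\sqrt k-2$, whence $h\le\binom m2$. Thus we have a representation satisfying \eqref{e:real}.
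\end{proof}

\section{Exact values above $2q^{3/2}$}

Fix $w$ as in Theorem~\ref{t:exact} and write $M_s=(s(q+1)-w)/2$. A representation of size $s$ has $s\equiv w\bmod4$, and $M_s$ equals the right side of \eqref{e:M}. Using $2t\le m(m-1)$ if $m\le a$, and $2t\le am$ otherwise, we obtain
\begin{equation}\label{e:m}
 M_s\ge m(s-1)/4,\qquad\text{and in particular}\quad s\ge w/(q+1).
\end{equation}
Lemma~\ref{l:int} applies to $w$ and $s\le q+1$ whenever
\begin{equation}\label{e:mid}
 s\equiv w\bmod4\qquad\text{and}\qquad 2s^{3/2}\le M_s\le\tbinom s2 ,
\end{equation}
since $4u=s(s-1)-2M_s$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:exact}]
We show that $g(w)\le q+1$ and that some representation of size $g(w)$ can be realized.

First let $w\le N-25q^{3/2}$. Let $s_0$ be the least positive $s\equiv w\bmod4$ with $M_s\ge2s^{3/2}$. Then $(2+\eps/2)\sqrt q\le s_0\le q-20\sqrt q$, and by minimality
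\[
 M_{s_0}<2s_0^{3/2}+2(q+1)\le\tbinom{s_0}2 .
\]
So $s_0$ satisfies \eqref{e:mid}, and $s:=g(w)\le s_0$. If $s=s_0\le q/5$, Lemma~\ref{l:int} gives a realization. Otherwise $M_s\le(2+o(1))s^{3/2}$, so a representation of size $s$ has $m\le9\sqrt s$ by \eqref{e:m}. Then $a\ge2m$ and $b\ge20\sqrt q\ge2m$, and Lemma~\ref{l:swap} applies.

Now let $r=N-w\le25q^{3/2}$. As $r\ge2q^{3/2}$, the representation in Lemma~\ref{l:odd} has $b\ge0.7k$. Thus $s:=g(w)\le q+1-0.4k$. Take a representation of size $s$, with parameters $a',m',b',k'$. We have $M_s=O(q^{3/2})$, so \eqref{e:m} gives $s=q-O(\sqrt q)$ and $m'=O(\sqrt q)$. Hence $b'=O(\sqrt q)$, and \eqref{e:top} gives $k'=r/q+O(1)=k+O(1)$. Therefore
\[
 b'-m'=q+1-s\ge0.4k\ge(b'+m')/3 .
\]
So $b'\ge2m'$, and \eqref{e:real} holds again.
\end{proof}

For the lower bound we need to know which small values $M(R)$ can take. The situation resembles the description by Salamon and Erd\H os~\cite{SE} of the possible numbers of lines spanned by a real point set. We use the following incidence bound, quoted in the special case that we need.

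\begin{lemma}[{Mohammadi~\cite[Theorem 2]{Mo}}]\label{l:mo}
Let $A\subseteq\F_q$, and suppose that every proper subfield of $\F_q$ has at most $|A|^{51/52}$ elements. Then $A\times A$ has $O(|A|^{5-1/104}+q^{-1/95}|A|^{5+1/95})$ collinear triples.\qed
\end{lemma}

The passage to a Cartesian product in the next proof is the device of Bourgain, Katz and Tao~\cite{BKT}.

\begin{lemma}\label{l:pencil}
Let $q$ be neither a square nor a cube. If $\sqrt q\le s=|R|\le q+1$ and $M(R)<2s^{3/2}$, then all but at most $8\sqrt s$ lines of $R$ are concurrent.
\end{lemma}
\begin{proof}
Dualize, so that $R$ becomes a set $S$ of points. If a line contains exactly $a$ of them, then counting pairs with just one point on that line gives $a(s-a)\le2M(R)$. Hence $\min\{a,s-a\}\le8\sqrt s$. Suppose, for a contradiction, that no line contains more than $8\sqrt s$ points of $S$.

Call a line \emph{rich} if it contains at least $\sqrt s/8$ points of $S$. The other lines cover at most $M(R)\sqrt s/8<s^2/4$ pairs. So there are $\Theta(s)$ rich lines, and the numbers $\rho(P)$ of rich lines through the points $P\in S$ satisfy $\rho(P)=O(\sqrt s)$ and $\sum\rho(P)=\Omega(s^{3/2})$. Let $S_P$ be the set of points of $S\setminus\{P\}$ joined to $P$ by a rich line. Then
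\[
 \sum_{P\in S}\ \sum_{\ell\text{ rich}}|S_P\cap\ell|=\sum_{P\in S}\rho(P)|S_P|
 =\Omega\Big(\sqrt s\sum_{P\in S}\rho(P)^2\Big)=\Omega(s^{5/2}).
\]
By convexity there are $\Omega(s^{7/2})$ pairs consisting of a point $P$ and a triple in $S_P$ lying on a rich line. Only $O(s^{5/2})$ triples lie on rich lines. By Cauchy--Schwarz, there are distinct $P,P'$ for which $S_P\cap S_{P'}$ contains $\Omega(s^{5/2})$ collinear triples. Only $O(s^2)$ of these have a point on $PP'$.

Send $P$ and $P'$ to the points at infinity of the two axes. The remaining triples then lie in $A\times A$ for some $A$ with $|A|=\Theta(\sqrt s)$, so $A\times A$ has $\Omega(|A|^5)$ collinear triples. But $|A|=\Omega(q^{1/4})$ and $|A|=O(q^{1/2})$, while proper subfields have at most $q^{1/5}$ elements. This contradicts Lemma~\ref{l:mo}.
\end{proof}

\begin{proof}[Proof of equality in Theorem~\ref{t:exact}]
Take $R$ with $w$ odd points and even size $s=f(w)$. Then $\sqrt q\le s\le q+1$ and $M(R)=M_s\le\binom s2$. We must find a representation of size $s$. If $M_s\ge2s^{3/2}$, then \eqref{e:mid} holds and we are done.

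Otherwise, by Lemma~\ref{l:pencil}, $R$ consists of $a$ lines through a point $O$ and $m\le8\sqrt s\le a$ others. A point $P\ne O$ lying on $n_P$ of these $m$ lines contributes $n_P-\lfloor n_P/2\rfloor$ to $M(R)$ if $OP\in R$, and $\lfloor n_P/2\rfloor$ if not. Hence
\[
 M(R)=\lfloor a/2\rfloor+am+\sum_{P\ne O}\pm\lfloor n_P/2\rfloor .
\]
Now $\lfloor n/2\rfloor$ is at most $\binom n2$ and has the same parity, and $\sum\binom{n_P}2=\binom m2$. So the last sum equals $\binom m2-2t$ with $0\le t\le\binom m2$, and $(a,m,t)$ is a representation.
\end{proof}

Some condition on subfields is necessary. Let $q=q_0^3$, and let $R$ consist of all lines but one of a subplane of order $q_0$. Then $s=q_0^2+q_0$ and $M(R)=(s-1)(q_0+1)/2$, so $M_s/s$ is within $o(1)$ of an integer. By \eqref{e:M} and \eqref{e:m}, a representation of size $s$ would have $m\sim\sqrt s/2$ and $\frac18-o(1)\le M_s/s-m\le\frac38+o(1)$. So there is none. Also $M_{s-4}<0$, and thus $f(w)\le s<g(w)$ for $w=|\cP^o(R)|$.

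\section{Further constructions from conics and blocking sets}

Let $T$ be a set of points and $J$ a set of lines. A line $\ell\notin J$ meets $T+\cP^o(J)$ in $|\ell\cap T|+|J|$ points modulo $2$. So if $|\ell\cap T|\equiv|J|\bmod2$ for all but $n$ lines $\ell$, then
\begin{equation}\label{e:add}
 f\big(|T+\cP^o(J)|\big)\le n+|J| .
\end{equation}

Choose $\eta$ with $\eta,1-4\eta\in Q^-$; there are $(q\pm1)/4$ choices. Let $K$ be the projective conic $y=\eta x^2$, which has $q+1$ odd secants. It misses every $\ell_i$, since the relevant discriminant is $\omega^{2i}(1-4\eta)$. It also misses every horizontal line with height in $Q^+$, and it meets $y=0$ once.

Let $Q$ consist of the points $(v,0)$, $(0,v)$ and the points at infinity of slope $-v$, for $v\in Q^-$. This is di Paola's projective triangle without its vertices, which is also used in \cite[Section~6]{BBFT}. It has $3(q-1)/2$ points. For $u,v\ne0$, an even number of $u,v,v/u$ lie in $Q^-$. Hence $Q$ meets every line in $0$ or $2$ points, except possibly the $3q$ lines through a vertex of the coordinate triangle. It too misses the horizontal lines with heights in $Q^+$.

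By Theorem~\ref{t:exact} we may assume $r\le3q^{3/2}$ in both proofs below.

\begin{proof}[Proof of Theorem~\ref{t:range}(a)]
The sets $\emptyset$, $K$, $Q$, $K+Q$ have sizes $0$, $q$, $3q/2$, $5q/2$ up to $O(1)$. So we can choose one of them, $T$, and an even $j$, such that
\[
 \eps q/2\le|T|+jq-r\le(1/2+\eps)q .
\]
Then $j=r/q+O(1)$ and $j^2\ge(1/2+1.4\eps)q$. Let $J_u$ be the set of $j$ lines given by Lemma~\ref{l:int}, with all heights in $Q^+$. Its horizontal lines miss $T$, so
\[
 |T+\cP^o(J_u)|=|T|+j(q+2-j)+4u-2|T\cap\Sigma_m| .
\]
Each $\ell_i$ meets $T$ at most four times, so this size changes by at most $12$ when $u$ increases by one. It starts at $|T|+jq-j^2+O(j)<r$ and ends at $|T|+jq-O(j^{3/2})>r$. Hence it comes within $6$ of $r$. As $T$ has at most $4q+1$ odd secants, \eqref{e:add} gives $f(r)\le4q+1+j+6(q+1)\le11q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}(b)]
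For odd $r$, Lemma~\ref{l:odd} gives $f(r)=f(N-r)\le q+1+k$. For even $r$, apply \eqref{e:k} to $r-q+1$. We obtain
\[
 r=q\pm1+k(q+2-k)+4u,\qquad 0\le4u\le(k-2\sqrt k)^2 ,
\]
for one of the two signs. Take a set $J$ of $k$ lines from Lemma~\ref{l:int}, using the height $0$ exactly when the sign is negative. Then $|K+\cP^o(J)|=r$, and \eqref{e:add} gives $f(r)\le q+1+k$.
\end{proof}

\section{Constructions from subfields}

The horizontal lines can be used on two scales. Their weights allow small changes in the size of a set. If the set has long horizontal secants, these allow large changes as well. A subfield provides sets with long secants and few even secants, by means of the trace construction familiar from linear blocking sets. (Pencils are combined with Baer subplanes for a related problem in~\cite{NW}.)

\begin{proof}[Proof of Theorem~\ref{t:sub}]
By Lemma~\ref{l:basic} and Theorem~\ref{t:range}(b) we may assume that $r$ is odd and $r\le2q^{3/2}$. If $q=q_0^3$, put $\kappa=1$. If $q=q_0^2$, let $\kappa$ be the least odd integer with $\kappa\ge5q^{3/2}/r$, so that $3\le\kappa\le\frac59q^{1/6}+2$. In both cases put
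\[
 z=\kappa q/q_0,\qquad \nu=\kappa q/q_0^2,\qquad m=2\lceil\sqrt z\,\rceil\le2q_0 .
\]
Let $X$ be a union of $\kappa$ fibres of the trace $\Tr\colon\F_q\to\F_{q_0}$, so that $|X|=z$. Fewer than $4q_0$ heights have positive weight, so some fibre $Y$ contains at most three of them. The weights of the heights outside $Y$ therefore still form an interval, and their total is at least $\binom m2-3m/2\ge z$.

Let $T_0$ consist of $X\times Y$ and the $q_0+1$ points at infinity with slopes in $\F_{q_0}\cup\{\infty\}$. For $\lambda\in\F_q\setminus\F_{q_0}$, the map $x\mapsto(\Tr x,\Tr\lambda x)$ is onto $\F_{q_0}^2$. So every line of slope $\lambda$ meets $T_0$ in $\nu$ points, an odd number. In each of the other $q_0+1$ directions at most $z$ lines meet $X\times Y$, and the remaining affine lines meet $T_0$ once. Thus $T_0$ has at most $(q_0+1)z+1$ even secants.

Put $T=T_0+\Sigma_m$. Then $|T|$ is odd, $|T|\le(\nu+m+1)q$ and $O\in T$. Let $m+e(y)$ be the number of affine points of $T$ at height $y$. For $y\notin Y$, $e(y)$ is $-2$ times the weight of $y$. For $y\in Y$, $e(y)$ is odd and lies in $[z-2m,z]$. Adding to $T$ an odd number $a$ of horizontal lines, with set of heights $A$, gives a set of size
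\[
 |T|-1+a(q-2m)-2\sum_{y\in A}e(y).
\]
Let $a$ be the least odd integer for which the integer $E=(|T|-1+a(q-2m)-r)/2$ is non-negative. Then $E<q$ and $r/q-\nu-m-1\le a=O(\sqrt q)$. We need $\sum_{y\in A}e(y)=E$.

Take heights from $Y$, one at a time, until their sum of $e(y)$ is at least $E$ and has the parity of $E$. This uses $i\le q/(z-2m)+2\le|Y|$ heights, and the sum is then $E+2t$ with $0\le t\le z$. By Lemma~\ref{l:swap}, we can choose $a-i$ further heights outside $Y$ with total weight $t$, provided that $a-i\ge2m$. For this it suffices that
\[
 r/q\ge\nu+3m+\frac q{z-2m}+3 .
\]
For cubes the right side is $8q_0+O(1)$, while $r/q\ge9q_0$. For squares its first three terms are at most $o(r/q)$, $r/(2q)$ and $r/(4q)$. So the inequality holds in both cases.

We have obtained a set of exactly $r$ points by adding an odd number $m+a$ of lines to $T_0$. By \eqref{e:add},
\[
 f(r)\le(q_0+1)z+1+m+a=\kappa(q+q/q_0)+O(\sqrt q),
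\]
as required.
\end{proof}

\section{A lower bound in planes of prime order}

We use the following notation in this section and the next. Suppose that a set $R$ of $n$ lines leaves some point uncovered, and take this to be the common point of the vertical lines. The members of $R$ are then given by polynomials $L_i=y-\lambda_ix-\mu_i$. Put $F=\prod L_i$ and $\xi=x^q-x$. An identity \emph{on} $L_i$ means an identity in $x$ after substituting $y=\lambda_ix+\mu_i$.

For non-zero $W\in\F_q[x,y,\lambda]$ put $\widetilde W(x,\lambda,\mu)=W(x,\lambda x+\mu,\lambda)$. We say that $L_i$ \emph{satisfies} $W$ if $\widetilde W(x,\lambda_i,\mu_i)=0$. The degree in $\lambda$ of $\Gamma(\lambda,y-\lambda x)$ is the total degree of $\Gamma$, so
\begin{equation}\label{e:deg}
 \Gamma(\lambda,\mu)\mid\widetilde W\quad\Longrightarrow\quad\deg\Gamma\le\deg_\lambda W .
\end{equation}

The next lemma is a weak form of a known stability theorem. We include a short proof.

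\begin{lemma}[Sz\H onyi and Weiner~\cite{SW}]\label{l:sw}
Let $q$ be prime. If $n\le(\frac32-\eps)q$ lines leave $o(q^2)$ points uncovered, then $q-o(q)$ of them are concurrent.
\end{lemma}
\begin{proof}
Some point has degree at most one, so after deleting at most one line we may use the notation above. There is a non-zero polynomial $A$ of degree $o(q)$ vanishing at the uncovered affine points. Then $AF$ vanishes on $\F_q^2$, so $AF=\xi U_1+(y^q-y)U_2$, where $\deg U_1,\deg U_2\le d:=n-q+\deg A$. Note that $3d<n$. On $L_i$ we have $y^q-y=\lambda_i\xi$, so $L_i$ satisfies $U_1+\lambda U_2$.

Divide by $\gcd(U_1,U_2)$, of degree $e\le d$ say, to get $W=u+\lambda v$. At least $n-e\ge q-o(q)$ lines satisfy $W$; in particular $v\ne0$. These lines also satisfy $W_1=W_x+\lambda W_y$, because $\widetilde W_1=\partial_x\widetilde W$. The polynomial $v^2W_1(x,y,-u/v)$ vanishes on them and has degree at most $3(d-e)<n-e$, so it is zero. Hence $W\mid W_1$, which forces $\partial_x\widetilde W=0$. As $q$ is prime and $d<q$, the polynomial $\widetilde W$ does not involve $x$. By \eqref{e:deg} it is linear, so the lines satisfying $W$ are concurrent.
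\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}(c)]
Let $k_0$ be the largest even integer not exceeding $\sqrt{2q}-3$, and put $r=k_0q+3$. Suppose that $f(r)=f(N-r)\le(\frac32-\eps)q$. Then some set $R$ of even size at most $(\frac32-\eps)q$ has exactly $r$ points of even degree. By Lemma~\ref{l:sw}, adding a suitable full pencil to $R$ leaves a set of $k\le q/2$ lines, with $k$ even. This set has $r\pm1$ odd points, so
\[
 k(q+2-k)-1\le r\le kq+1 .
\]
The second inequality gives $k\ge k_0+2$. The first then fails, since $(k_0+2)(q-k_0)>k_0q+4$.
\end{proof}

\section{Exact values near $q$}\label{s:near}

We finish by showing that the linear bound fails soon after $r=q+1$.

\begin{theorem}\label{t:near}
There is a constant $c>0$ such that $f(q+1+j)=q+1+j(q-2-j)$ for every odd prime power $q$ and $0\le j\le c\sqrt q$.
\end{theorem}

In the next two lemmas $q\to\infty$, and $R$ is a set of $n=q+o(\sqrt q)$ lines with $o(q^{3/2})$ odd points. It covers at most $(\frac12+o(1))q^2$ points, so the notation of the previous section applies. A \emph{node} is an affine point of degree two. A rational function is \emph{small} if its numerator and denominator have degree $o(\sqrt q)$, uniformly in any index. ``Almost all'' allows $o(q)$ exceptional lines or $o(q^2)$ exceptional pairs.

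The first lemma is an interpolation argument in the style of Polishchuk and Spielman~\cite{PS}.

\begin{lemma}\label{l:glue}
Suppose that small functions $h_i(x)$ are given for almost all $i$, and that almost all pairs $L_i,L_k$ meet in a node at which $h_i$ and $h_k$ are finite and equal. Then there are small polynomials $A\ne0$ and $B$ in $x,y$ with $B=Ah_i$ on almost all $L_i$.
\end{lemma}
\begin{proof}
Call such pairs compatible. Write $h_i=u_i/v_i$ in lowest terms, with degrees at most $D$, where $D\to\infty$ and $D=o(\sqrt q)$. Random choice gives a sample of $5D$ lines such that $o(D^2)$ pairs inside it, and $o(Dq)$ pairs meeting it, are incompatible.

Let $A,B$ be unknown polynomials of degree at most $3D$. On $L_i$ the polynomial $v_iB-u_iA$ has degree at most $4D$. It vanishes at the node shared with any compatible line $L_k$ on which $B=Ah_k$. Impose the identity on the sample lines in turn. The $l$th requires at most $\max\{4D+2-l,0\}$ new linear conditions, plus one for each incompatible predecessor. That is $(8+o(1))D^2$ conditions on more than $9D^2$ unknowns, so there is a non-zero solution. Here $A\ne0$, as otherwise $B$ would vanish on $5D$ lines. The identity then holds on every line compatible with more than $4D$ sample lines, and hence on almost all lines.
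\end{proof}

The second lemma starts from Segre's lemma of tangents~\cite{Se}, applied to rational functions as in~\cite{BC}. It also uses the Frobenius derivation that underlies the method of St\"ohr and Voloch~\cite{SV}.

\begin{lemma}\label{l:conic}
Almost all lines of $R$ are tangent to one conic.
\end{lemma}
\begin{proof}
Put $\delta_i=\sum_{P\in L_i}|\deg P-2|$. Since $\sum_{P\in L_i}(\deg P-2)=n-q-2$ and points of degree one are odd, $\sum\delta_i=o(q^{3/2})$. So almost all $\delta_i$ are $o(\sqrt q)$, and almost all pairs meet in nodes.

Let $G_i(x)$ be the restriction of $F_y/\xi$ to $L_i$. Up to a non-zero constant it is $\prod(x-x_P)^{\deg P-2}$, over the affine points of $L_i$, so its numerator and denominator have degree at most $\delta_i$. At a node $P=L_i\cap L_k$ write $F=L_iL_kU$, $\tau=x-x_P$ and $\gamma=\lambda_i-\lambda_k$. Then
\begin{equation}\label{e:segre}
 \frac{-\gamma U}{1-\tau^{q-1}}\quad\text{equals $G_i$ on $L_i$ and $-G_k$ on $L_k$.}
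\end{equation}
Thus Lemma~\ref{l:glue} gives small $A\ne0$ and $B$ with $B=AG_i^2$ on almost all $L_i$.

This identity extends to every $L_k$ with $\delta_k\le q/4$, because on such a line the numerator of $B-AG_k^2$ has degree at most $q/2+o(q)$ and at least $3q/4-o(q)$ zeros. Discard the lines on which $A$ vanishes. Then $\phi=B/A$ equals $G_k^2$ on all but $o(\sqrt q)$ lines $L_k$, which we call \emph{regular}. Call a regular line \emph{good} if $\delta_i=o(\sqrt q)$.

\medskip\noindent{\bf Claim.} For almost all $i$ there is a small $\Lambda_i(x)$ that takes the value $\lambda_k$ at $L_i\cap L_k$ for almost all $k$.

\medskip
Let $L_i$ be good, and use the coordinates $x$ and $z=L_i$. Let $\psi\in\F_q(x)[[z]]$ be the square root of $\phi$ with constant term $G_i$, and write
\[
 F/\psi=\xi z+v_2z^2+v_3z^3+\cdots .
\]
The first three coefficients of $1/\psi$ are small. So $v_3$ and the derivative $v_2'$ have small denominators, and numerators of degree at most $q+o(\sqrt q)$.

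We first show that $v_2'\ne0$ for almost all $i$. Put
\[
 \theta=\xi\partial_x+(y^q-y)\partial_y,\qquad H=2+\frac{\theta F}F-\frac{\theta\phi}{2\phi}.
\]
Since $\theta L_k=L_k^q-L_k$, the product $ABH$ is a polynomial of degree at most $q+o(q)$. It is non-zero, because $H=2$ at any uncovered point of $\F_q^2$ where $AB\ne0$. In the coordinates $x,z$ we have $\theta=\xi\partial_x+(z^q-z)\partial_z$, and so
\[
 H=\frac{(\theta+2)(F/\psi)}{F/\psi}=v_2'z+O(z^2).
\]
Thus each of the $q-o(q)$ good lines divides $ABH$, and does so twice if $v_2'=0$. The latter can happen only $o(q)$ times.

Now fix a good $L_i$ with $v_2'\ne0$. All but $o(\sqrt q)$ of its points are nodes $P=L_i\cap L_k$ with $L_k$ regular and $A(P)\ne0$. At such a node $\phi(P)\ne0$, so $\psi$ is a unit of $\F_q[[\tau,z]]$. By \eqref{e:segre} it restricts to $G_i$ on $L_i$ and to $-G_k$ on $L_k$. Hence $-\gamma U/\psi-(1-\tau^{q-1})$ vanishes on both lines, and is divisible by $Z=L_iL_k/\gamma=z(\tau+z/\gamma)$. So, for some constant $\alpha$,
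\[
 F/\psi=-Z+\alpha Z^2+(\text{terms of degree at least $5$ in $\tau,z$}).
\]
Comparing coefficients gives
\[
 v_2'=2\alpha\tau+O(\tau^2),\qquad v_3=2\alpha\tau/\gamma+O(\tau^2).
\]
The numerators of $v_2'$ and $v_3$ therefore share $q-o(\sqrt q)$ roots. By the degree bound, all but $o(\sqrt q)$ of these are simple zeros of $v_2'$. There $\alpha\ne0$, so $v_3\ne0$ and $v_2'/v_3$ takes the value $\gamma$. Cancelling the common roots shows that $v_2'/v_3$ is small. The Claim follows with $\Lambda_i=\lambda_i-v_2'/v_3$.

\medskip
Both $\lambda_i+\Lambda_i$ and $\lambda_i\Lambda_i$ now meet the hypothesis of Lemma~\ref{l:glue}. Let $(A_1,B_1)$ and $(A_2,B_2)$ be the resulting pairs. Almost all lines satisfy
\[
 W=A_1A_2\lambda^2-B_1A_2\lambda+A_1B_2 .
\]
Regard $\widetilde W$ as a polynomial in $x$, and let $\Gamma(\lambda,\mu)$ be the greatest common divisor of its coefficients. These have degree $o(\sqrt q)$, so by B\'ezout's theorem they have $o(q)$ common zeros off the curve $\Gamma=0$. Hence almost all points $(\lambda_i,\mu_i)$ lie on this curve, and $\deg\Gamma\le2$ by \eqref{e:deg}. Two pencils cannot contain almost all the lines, since almost all pairs meet in nodes. So $\Gamma=0$ is a non-singular conic of the dual plane.
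\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:near}]
Let $R_K$ be the set of tangents to a conic $K$, so that $\cP^o(R_K)=K$. For any set $J$ of $k$ lines,
\begin{equation}\label{e:last}
 |\cP^o(R_K+J)|=|K+\cP^o(J)|\ge q+1+k(q+2-k)-4k ,
\end{equation}
because each line of $J$ has at least $q+2-k$ points on no other line of $J$, and at most two points on $K$. Equality holds if $J$ consists of chords with distinct endpoints, no three concurrent. For $K\colon y=x^2$ we may take the chords $y=(2u+1)x-u(u+1)$ for $j$ disjoint pairs $\{u,u+1\}$. This proves the upper bound.

If the lower bound failed for every $c$, there would be counterexamples $R$ with $q\to\infty$ and $1\le j=o(\sqrt q)$. By Lemma~\ref{l:conic}, $R=R_K+J$ for some conic $K$, with $j\le|J|=o(q)$. The right side of \eqref{e:last} is increasing for $k\le(q-2)/2$, a contradiction.
\end{proof}

We have not located the threshold for the bound $O(q)$ with an arbitrary implied constant. Theorem~\ref{t:range}(b) and (c) do so only for primes and for constants strictly between $1$ and $3/2$. Nor do we know whether the exponent $4/3$ for cubes is optimal. For primes we expect that Theorem~\ref{t:range}(a) gives the true threshold.

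\begin{conjecture}
Fix $0<\alpha<\beta<1/\sqrt2$. As $q\to\infty$ through the primes, the maximum of $f(r)/q$ over $\alpha q^{3/2}\le r\le\beta q^{3/2}$ tends to infinity.
\end{conjecture}

\end{document}
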